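\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{K\"ahler}

\begin{document}

\title{Cohomological bounds for the eigenvalues of the Laplacian on \K\ manifolds}
\author{Claude}
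\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $M$ be a compact \K\ manifold of complex dimension $n$, and let $\eta$ be any nef class such that $\eta+2\pi c_1(M)$ is nef. We prove that every \K\ metric $g$ on $M$, with \K\ class $\alpha$, satisfies
\[
\lambda_k(M,g)\le 480\,\pi n\Bigl(\frac{k}{\vol(M,g)}\Bigr)^{1/n}
+5n\,\frac{\eta\cdot\alpha^{n-1}}{\alpha^n},\qquad k\ge 1 .
\]
Thus bounds of Weyl order hold uniformly on every \K\ class. This answers a question of Kokarev, which Yuan had settled for projective manifolds. On Fano and Calabi--Yau manifolds the second term can be dropped.

We also extend the estimate of Arezzo, Ghigi and Loi for $\lambda_1$, with the same constant, to a mean of several eigenvalues and to semistable bundles that need not be globally generated. This is sharp on Grassmannians.
\end{abstract}

\section{Introduction and statements of the results}

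Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the Laplacian of a compact connected Riemannian manifold $(M,g)$. On an orientable surface of unit area they are bounded in terms of the genus. This is due to Hersch \cite{He} and Yang and Yau \cite{YY} for $\lambda_1$, and to Korevaar \cite{Kor} for $\lambda_k$. Hassannezhad \cite{Ha} later obtained a bound of the form $Ak+B\cdot\mathrm{genus}$. In higher dimension, already $\lambda_1$ is unbounded on metrics of unit volume \cite{CD}. For \K\ metrics, however, one can look for bounds that involve only the cohomology class of the metric.

From now on $M$ is a compact connected \K\ manifold of complex dimension $n$, and $g$ is a \K\ metric with \K\ form $\omega$ and class $\alpha=[\omega]$. Thus $\alpha^n=n!\vol(M,g)$. For a vector bundle or torsion free sheaf $E$ put
\[
D(E)=\frac{4\pi\,c_1(E)\cdot\alpha^{n-1}}{(n-1)!\,\vol(M,g)} .
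\]
Bourguignon, Li and Yau \cite{BLY} estimated $\lambda_1$ by means of a projective immersion. Arezzo, Ghigi and Loi \cite{AGL} passed from line bundles to higher rank. They proved that if $E$ is globally generated of rank $r$, with $N=h^0(E)>r$, and its Gieseker point $T_E:\Lambda^rH^0(E)\to H^0(\det E)$ is stable, then
\begin{equation}\label{agl}
\lambda_1\le\frac{N}{r(N-r)}\,D(E).
\end{equation}
It follows that the symmetric metric on a Grassmannian maximizes $\lambda_1$ in its class. Biliotti and Ghigi \cite{BG} proved the same for all Hermitian symmetric spaces of compact type.

For higher eigenvalues, Kokarev \cite{Kok} showed that $\lambda_k\le Ck$ on each \K\ class if $M$ has a nonconstant holomorphic map to a projective space. He asked whether the eigenvalues are bounded on every \K\ class, and whether there are bounds of the order $k^{1/n}$ predicted by Weyl's law. Recently Yuan \cite{Yu} proved that $\lambda_k\le C(M,\alpha)\,k$ in general, and that $\lambda_k\le C(M,\alpha)\,k^{1/d}$ if $M$ maps onto a projective variety of dimension $d$. This answers the first question, and the second one for projective $M$. The resulting suprema are studied in \cite{Me}.

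The bound \eqref{agl} and the bounds of order $k^{1/d}$ both depend on holomorphic sections, so they give nothing on a general torus or K3 surface. Our main result needs no bundle, has the right order in $k$, and has explicit constants. Recall that a real $(1,1)$-class is \emph{nef} if it is a limit of \K\ classes.

\begin{teor}\label{main}
Let $M$ be a compact connected \K\ manifold of complex dimension $n$. Let $\eta\in H^{1,1}(M,\R)$ be such that $\eta$ and $\eta+2\pi c_1(M)$ are nef. Then for every \K\ metric $g$ on $M$, with class $\alpha$, and every $k\ge1$,
\begin{equation}\label{mainest}
\lambda_k(M,g)\le 40\pi n^2\Bigl(\frac{12k}{\alpha^n}\Bigr)^{1/n}
+5n\,\frac{\eta\cdot\alpha^{n-1}}{\alpha^n}.
\end{equation}
The first term is at most $480\,\pi n\,(k/\vol(M,g))^{1/n}$.
\end{teor}

A large multiple of any \K\ class can serve as $\eta$, so the theorem places no restriction on $M$.

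\begin{cor}\label{cormain}
Put $C_n=480\,\pi n$.
\begin{enumerate}
\item For every \K\ class $\alpha$ on $M$ there is a constant $C$ such that $\lambda_k\le Ck^{1/n}$ for all $k$ and all \K\ metrics in $\alpha$.
\item If $c_1(M)$ is nef, for instance if $M$ is a Fano manifold, a Calabi--Yau manifold or a torus, then all \K\ metrics on $M$ satisfy
\[
\lambda_k\,\vol(M,g)^{1/n}\le C_n\,k^{1/n}.
\]
\item If $K_M$ is nef, then all \K\ metrics on $M$ satisfy
\[
\lambda_k\le C_n\bigl(k/\vol(M,g)\bigr)^{1/n}-\tfrac52\,\overline S,
\]
where $\overline S\le 0$ is the mean of the Riemannian scalar curvature.
\item If one \K\ metric in $\alpha$ has Ricci curvature at least $-\kappa$, where $\kappa\ge0$, then all \K\ metrics in $\alpha$ satisfy
\[
\lambda_k\le C_n\bigl(k/\vol(M,g)\bigr)^{1/n}+5n\kappa .
\]
\end{enumerate}
\end{cor}

Part 1 answers Kokarev's second question for all compact \K\ manifolds. The constants in the other parts depend neither on the complex structure nor on the class, and this appears to be new even for projective manifolds. Part 4 says that an inequality of Buser's type \cite{Bu} passes from one metric to its whole \K\ class; the conformal counterpart is in \cite{Ha}. By Weyl's law, $\lambda_k(\vol/k)^{1/n}$ tends to $4\pi(n!)^{1/n}\ge 4\pi n/e$. Hence the exponent $1/n$ is optimal, and $C_n$ is optimal up to an absolute factor.

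When sections are available they can give sharp constants. Our second result contains \eqref{agl}, with weaker hypotheses and a stronger conclusion.

\begin{teor}\label{bundle}
Let $E$ be a holomorphic vector bundle of rank $r$ on $M$ with $N=h^0(E)>r$. Assume one of the following:
\begin{enumerate}
\item[(a)] $T_E$ is nonzero and semistable;
\item[(b)] $E$ is slope semistable with respect to $\alpha$.
\end{enumerate}
Write $N/r=p+s$, with $p$ an integer and $0\le s<1$. Then every \K\ metric in $\alpha$ satisfies
\begin{equation}\label{mean}
\frac{\lambda_1+\dots+\lambda_{p-1}+s\lambda_p}{p-1+s}\le\frac{N}{r(N-r)}\,D(E).
\end{equation}
\end{teor}

\begin{cor}\label{grass}
Let $M=\G(r,N)$ with $2r\le N$, and let $p=\lfloor N/r\rfloor$. Every \K\ metric in $2\pi c_1(M)$ satisfies
\[
\lambda_1+\dots+\lambda_{p-1}\le 2(p-1),
\]
with equality for the symmetric metric. In particular, the Fubini--Study metric on $\PP^n$ maximizes $\lambda_1+\dots+\lambda_n$ in its class.
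\end{cor}

The proof of Theorem \ref{main} replaces the balanced bases of \cite{BLY,AGL} by balanced potentials. To each \K\ potential $u$ in a multiple of $\alpha$ we attach a twisted \K--Einstein metric $\sigma_u$, whose Ricci curvature is at least $-1$. We show that the resolvent kernel of $\sigma_u$ at any point is concentrated on a set that is small for the Monge--Amp\`ere measure of $u$ (Proposition \ref{conc}). We then choose $u$ so that this measure is close to the average of the resolvent kernels against the volume form of $g$ (Proposition \ref{bal}). The test functions are the square roots of the heat kernel of $\sigma_u$. Their energy with respect to $g$ is controlled by an intersection number.

\section{The set up and the proofs}

\subsection{\K\ potentials and heat kernels}

For a \K\ form $\sigma=i\sigma_{j\bar k}\,dz^j\wedge d\bar z^k$ and a real function $f$ we write
\[
\Box_\sigma f=\sigma^{j\bar k}f_{j\bar k},\qquad
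|\partial f|^2_\sigma=\sigma^{j\bar k}f_jf_{\bar k}.
\]
The nonnegative Laplacian of the Riemannian metric $\sigma(\cdot,J\cdot)$ is $-2\Box_\sigma$, and $|\nabla f|^2_\sigma=2|\partial f|^2_\sigma$. We denote by $\mu=\omega^n/\alpha^n$ the normalized volume of $g$. Let $e_0,e_1,\dots$ be real eigenfunctions of $g$ for $\lambda_0,\lambda_1,\dots$, orthonormal in $L^2(\mu)$.

Let $\theta$ be a \K\ form and $V=\int_M\theta^n$. Put
\[
\theta_u=\theta+\ddb u,\qquad
\HH=\{u\in C^\infty(M,\R):\theta_u>0\},\qquad
\MA(u)=\theta_u^n/V .
\]
The Monge--Amp\`ere energy
\[
\EE(u)=\frac1{(n+1)V}\sum_{p=0}^n\int_M u\,\theta_u^p\wedge\theta^{n-p}
\]
has differential $\MA(u)$. In particular it is increasing on $\HH$, and $\EE(u+c)=\EE(u)+c$ for constants $c$. If $a$ and $b=a+\ddb\varphi$ are \K\ forms and $f$ is smooth, then
\begin{equation}\label{parts}
\int_M f\,(a^n-b^n)=\sum_{p=0}^{n-1}\int_M i\partial f\wedge\bar\partial\varphi\wedge a^p\wedge b^{n-1-p}.
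\end{equation}
Hence $I(u,v)=\int(v-u)(\MA(u)-\MA(v))$ is nonnegative for $u,v\in\HH$. The classical comparison between Aubin's functionals $I$ and $J$ reads
\begin{equation}\label{IJ}
\EE(v)-\EE(u)-\int_M(v-u)\MA(v)\ \ge\ \frac{I(u,v)}{n+1}\ \ge\ 0 .
\end{equation}
We also use that a family of $\theta$-plurisubharmonic functions with bounded suprema is relatively compact in $L^1$. For these facts see \cite{GZ}.

The next three theorems are quoted from the literature.

\begin{teor}[Aubin \cite{Au}, Yau \cite{Ya}]\label{AY}
Let $\Omega$ be a smooth positive volume form. There is a unique $\psi\in\HH$ with $\theta_\psi^n=e^\psi\Omega$. If $\int\Omega=1$, there is also $u\in\HH$ with $\MA(u)=\Omega$.
\end{teor}

\begin{teor}[Chen \cite{Ch}]\label{chen}
Let $u_0,u_1\in\HH$ and $\epsilon>0$. There is a path $u_t\in\HH$ from $u_0$ to $u_1$, smooth on $[0,1]\times M$, such that
\[
\bigl(\ddot u_t-|\partial\dot u_t|^2_{\theta_{u_t}}\bigr)\,\theta_{u_t}^n=\epsilon\,\theta_{u_0}^n .
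\]
\end{teor}

\begin{teor}[Reverse Poincar\'e inequality, {\cite[Theorem 4.7.2]{BGL}}]\label{rp}
Let $\sigma$ be a \K\ form with $\Ric(\sigma)\ge-\sigma$, and let $Q_t=e^{t\Box_\sigma}$. Then for smooth $f$ and $t>0$,
\[
(1-e^{-t})\,|\nabla Q_tf|_\sigma^2\le Q_t(f^2)-(Q_tf)^2 .
\]
\end{teor}

Here $Q_t$ is the Riemannian heat semigroup at time $t/2$. We use the last theorem in the following form, in which the gradient is taken with respect to $g$ and not $\sigma$.

\begin{lemma}\label{fisher}
Suppose $\Ric(\sigma)\ge-\sigma$, and let $p_t(x,y)$ be the kernel of $Q_t$ with respect to $\sigma^n$. Then
\[
\int_M\int_M\bigl|\nabla_x\sqrt{p_t(x,y)}\bigr|_g^2\,\sigma^n(y)\,d\mu(x)
\le\frac{n}{2(1-e^{-t})}\cdot\frac{[\sigma]\cdot\alpha^{n-1}}{\alpha^n}.
\]
\end{lemma}

\begin{proof}
The kernel is smooth and positive. Fix $x$ and a real vector $\xi\in T_xM$, acting on the first variable. Put $f(y)=\xi\log p_t(x,y)$ and $B=\int f(y)^2p_t(x,y)\,\sigma^n(y)$. Then $\xi(Q_tf)=B=Q_t(f^2)(x)$. Theorem \ref{rp} gives $(1-e^{-t})B^2\le|\xi|_\sigma^2B$, and so
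\[
\int_M\bigl(\xi\sqrt{p_t(x,y)}\bigr)^2\sigma^n(y)=\frac B4\le\frac{|\xi|^2_\sigma}{4(1-e^{-t})}.
\]
The sum of $|\xi|_\sigma^2$ over a $g$-orthonormal basis is $2\tr_\omega\sigma$. To conclude, integrate and use $\int\tr_\omega\sigma\,d\mu=n[\sigma]\cdot\alpha^{n-1}/\alpha^n$.
\end{proof}

\subsection{A twisted \K--Einstein equation}\label{twisted}

In this subsection and the next two, we fix $\theta$ and assume that $\eta$ and $\eta+2\pi c_1(M)$ are \K\ classes. Choose \K\ forms $\chi\in\eta$ and $\rho\in\eta+2\pi c_1(M)$. By the $\partial\bar\partial$-lemma there is a smooth positive volume form $\Omega$ with Ricci form $\rho-\chi$. Constants denoted by $C$ may depend on all these data and on $g$. None of them enters the final estimate.

For any $u\in C^\infty(M,\R)$, Theorem \ref{AY} gives a unique smooth function $\Psi(u)$ such that
\begin{equation}\label{ke}
\sigma_u:=\theta+\chi+\ddb\Psi(u)>0,\qquad \sigma_u^n=e^{\Psi(u)-u}\,\Omega .
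\end{equation}
Taking Ricci forms we find
\begin{equation}\label{ric}
\Ric(\sigma_u)=-\sigma_u+\theta_u+\rho .
\end{equation}
In particular $\Ric(\sigma_u)\ge-\sigma_u$ when $u\in\HH$. Consider the resolvent
\[
G_u=(1-\Box_{\sigma_u})^{-1}=\int_0^\infty e^{-t}e^{t\Box_{\sigma_u}}\,dt .
\]
It is symmetric with respect to $\sigma_u^n$, it preserves positivity, and $G_u1=1$.

If $u_t$ is a smooth path of functions, then $\Psi_t=\Psi(u_t)$ is a smooth path by the implicit function theorem. Differentiating the logarithm of \eqref{ke} gives
\begin{equation}\label{var}
(1-\Box)\dot\Psi=\dot u,\qquad
(1-\Box)\ddot\Psi=\ddot u-|\partial\bar\partial\dot\Psi|^2,
\end{equation}
where $\Box$ and the norm are those of $\sigma_{u_t}$. So the differential of $\Psi$ at $u$ is $G_u$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $\Psi$ is increasing, $\Psi(u+c)=\Psi(u)+c$ for constants $c$, and
\[
\Psi(v)\le\Psi(u)+G_u(v-u).
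\]
\item There is $C$ such that $u-C\le\Psi(u)\le\sup u+C$ for all $u\in\HH$.
\item Let $\{|z|<1\}$ be a coordinate ball centred at $x$, and let $B_R=\{|z|^2\le e^{-R}\}$. There is $C$ such that for all $u$ and all $R\ge3$,
\[
\Psi(u)(x)\le\sup_{B_R}u+nR+C .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Along a segment, \eqref{var} gives $\dot\Psi=G_{u_t}\dot u$ and $\ddot\Psi\le0$. This proves part 1, and hence $\Psi(u)\le\Psi(0)+\sup u$. If $u\in\HH$, then at a minimum point of $\Psi(u)-u$ we have $\sigma_u\ge\theta_u+\chi\ge\chi$. So $e^{\Psi(u)-u}\ge\chi^n/\Omega$ at that point, which completes part 2.

For part 3, write $\theta+\chi=\ddb\varphi$ on the ball. The function $e^{\Psi(u)+\varphi}$ is plurisubharmonic, and $B_R$ has Euclidean volume proportional to $e^{-nR}$. The mean value inequality gives
\[
e^{\Psi(u)(x)}\le Ce^{nR}\int_{B_R}e^{\Psi(u)}\Omega
\le C\exp\Bigl(nR+\sup_{B_R}u\Bigr)\int_M\sigma_u^n .
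\]
The last integral does not depend on $u$.
\end{proof}

The next lemma is a special case of the positivity of fibrewise twisted \K--Einstein metrics, due to Schumacher \cite{Sc} and P\u aun \cite{Pa}. That result was applied along geodesics in $\HH$ in \cite{CLP}. We include the short computation.

\begin{lemma}\label{convex}
Let $u_t\in\HH$ be a smooth path with $\ddot u_t\ge|\partial\dot u_t|^2_{\theta_{u_t}}$. Then $t\mapsto\Psi(u_t)(x)$ is convex for every $x\in M$.
\end{lemma}

\begin{proof}
Fix $t$ and use the metric $\sigma=\sigma_{u_t}$. Put $f=\dot\Psi$ and $\xi^j=\sigma^{j\bar k}f_{\bar k}$. Bochner's formula, \eqref{ric} and the equation $\Box f=f-\dot u$ give
\begin{align*}
\Box|\partial f|^2
&\ge|\partial\bar\partial f|^2+2\operatorname{Re}\xi(\Box f)+\Ric_{j\bar k}\xi^j\overline{\xi^k}\\
&\ge|\partial\bar\partial f|^2+|\partial f|^2-2\operatorname{Re}\xi(\dot u)+(\theta_u)_{j\bar k}\xi^j\overline{\xi^k}\\
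&\ge|\partial\bar\partial f|^2+|\partial f|^2-|\partial\dot u|^2_{\theta_u}.
\end{align*}
Together with \eqref{var} this yields
\[
(1-\Box)\bigl(\ddot\Psi-|\partial f|^2\bigr)\ge\ddot u-|\partial\dot u|^2_{\theta_u}\ge0 .
\]
Hence $\ddot\Psi\ge|\partial f|^2\ge0$.
\end{proof}

\subsection{Concentration of the resolvent}

We now deform a potential towards one with a logarithmic pole at a given point, and use convexity to turn an asymptotic slope into a bound on an initial derivative. This is modelled on the proof of the Ohsawa--Takegoshi theorem by Berndtsson and Lempert \cite{BL} and on Fujita's volume bound \cite{Fu}. The endpoint of the deformation is built by mass concentration, in the manner of Demailly \cite{De}.

\begin{prop}\label{conc}
Let $u\in\HH$, $x\in M$, $\ell>n$ and $\eps>0$. There is a smooth function $w:M\to[0,1]$ such that
\[
(G_uw)(x)>1-\frac n\ell-\eps,\qquad
\int_M w\,\MA(u)<\frac{(2\pi\ell)^n}{V}+\eps .
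\]
\end{prop}

\begin{proof}
Take a coordinate ball as in Lemma \ref{basic}. We let $R\ge 3$ tend to infinity. In this proof constants may depend on $u$, $x$ and $\ell$, but not on $R$.

\smallskip
\emph{Step 1: a model pole.} Let $\zeta:M\to[0,1]$ be smooth, equal to $1$ near $\{|z|\le1/4\}$, and supported in $\{|z|<1/2\}$. Put
\[
q_R=\ell\,\zeta\log\bigl(|z|^2+e^{-R}\bigr),\qquad\text{so that}\quad -\ell R\le q_R\le0 .
\]
The function $q_R$ is plurisubharmonic on $\{|z|\le 1/4\}$, and elsewhere it is bounded in $C^2$ uniformly in $R$. So there is $C_0\ge1$ with $C_0\theta_u+\ddb q_R>0$ for all $R$. Let
\[
\Omega_R=(C_0\theta_u+\ddb q_R)^n,\qquad\text{so that}\quad\int_M\Omega_R=C_0^nV .
\]
For a smooth radial function $f(\log|z|^2)$, Stokes' theorem gives
\[
\int_{|z|\le a}\bigl(\ddb f(\log|z|^2)\bigr)^n=\bigl(2\pi f'(\log a^2)\bigr)^n .
\]
Choose $C_1$ with $C_0\theta_u\le C_1\ddb|z|^2$ on $\{|z|\le1/4\}$. For $0<a\le1/4$ the mass of $\Omega_R$ on $\{|z|\le a\}$ is then at most $(2\pi)^n(\ell+C_1a^2)^n$. Outside this ball $|q_R|\le\ell|\log a^2|$. Letting first $R\to\infty$ and then $a\to0$, we obtain
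\begin{equation}\label{mass}
\int_Mq_R\,\Omega_R\ge-\ell R\,(2\pi\ell)^n-o(R).
\end{equation}

\emph{Step 2: the endpoint.} By Theorem \ref{AY} there is $\psi$ with $u+\psi\in\HH$ and
\[
\theta_{u+\psi}^n=e^{\psi-q_R}\,\Omega_R .
\]
At a maximum point of $\psi-q_R$ we have $0<\theta_{u+\psi}\le C_0\theta_u+\ddb q_R$. Therefore $\psi\le q_R\le 0$ on $M$. By \eqref{IJ},
\begin{align*}
V\bigl(\EE(u+\psi)-\EE(u)\bigr)
&\ge\int_M(\psi-q_R)e^{\psi-q_R}\Omega_R+\int_Mq_Re^{\psi-q_R}\Omega_R\\
&\ge-C_0^nV+\int_Mq_R\,\Omega_R .
\end{align*}
Now set
\[
v=\log\frac{e^\psi+e^{-\ell R}}2 .
\]
This is a convex function of $\psi$ with derivative in $(0,1)$, so $u+v\in\HH$. Moreover
\begin{equation}\label{vbounds}
-\ell R-1\le v\le0\ \text{ on }M,\qquad v\le-\ell R+\ell\log2\ \text{ on }B_R .
\end{equation}
Since $v\ge\psi-\log2$, the monotonicity of $\EE$ and \eqref{mass} give
\begin{equation}\label{venergy}
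\EE(u)-\EE(u+v)\le\ell R\,\frac{(2\pi\ell)^n}V+o(R).
\end{equation}

\emph{Step 3: the initial velocity.} Let $u_t$ be the path of Theorem \ref{chen} from $u_0=u$ to $u_1=u+v$, with $\epsilon=1$. Since $\ddot u_t>0$, we have $\dot u_0\le v\le0$. We claim that
\[
u_t\ge b_t:=u-(\ell R+1)t-t(1-t).
\]
This holds for $t=0,1$ by \eqref{vbounds}. If the claim failed, $u_t-b_t$ would have a minimum in $(0,1)\times M$. Write $t=\tau+\bar\tau$ with $\tau\in\C$, and compare complex Hessians at that point:
\[
\begin{pmatrix}\ddot u_t&(\dot u_t)_{\bar k}\\ (\dot u_t)_j&(\theta_{u_t})_{j\bar k}\end{pmatrix}
\ge
\begin{pmatrix}2&0\\0&(\theta_u)_{j\bar k}\end{pmatrix}.
\]
Taking determinants gives $(\ddot u_t-|\partial\dot u_t|^2_{\theta_{u_t}})\theta_{u_t}^n\ge2\theta_u^n$, which contradicts the equation of the path. The claim implies $\dot u_0\ge-\ell R-2$. Hence
\[
w=-\frac{\dot u_0}{\ell R+2}
\]
takes values in $[0,1]$.

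We have $\frac{d^2}{dt^2}\EE(u_t)=\int(\ddot u_t-|\partial\dot u_t|^2_{\theta_{u_t}})\MA(u_t)=1$. Together with \eqref{venergy} this gives
\[
\int_Mw\,\MA(u)=\frac{\EE(u)-\EE(u+v)+\frac12}{\ell R+2}\le\frac{(2\pi\ell)^n}V+o(1).
\]
On the other hand, Lemma \ref{convex}, Lemma \ref{basic}(3) and \eqref{vbounds} give
\[
(G_u\dot u_0)(x)=\frac d{dt}\Big|_{t=0}\Psi(u_t)(x)
\le\Psi(u+v)(x)-\Psi(u)(x)\le-(\ell-n)R+C .
\]
Thus $(G_uw)(x)\ge1-n/\ell-o(1)$, and it suffices to take $R$ large.
\end{proof}

\subsection{Balanced potentials}

For $u\in\HH$ define a probability measure $\nu_u$ by $\int f\,d\nu_u=\int G_uf\,d\mu$. Explicitly,
\[
\nu_u=h_u\,\sigma_u^n,\qquad h_u=G_u(\mu/\sigma_u^n),
\]
so $\nu_u$ is a smooth positive volume form. We call $u$ \emph{balanced} if $\nu_u=\MA(u)$. The balanced potentials are the critical points of
\[
\FF(u)=\int_M\Psi(u)\,d\mu-\EE(u).
\]
Approximate solutions are enough for us. We obtain them from a scheme similar to the Ricci iteration \cite{Ru}. Below, $\|\cdot\|$ denotes the total variation norm.

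\begin{prop}\label{bal}
For every $\eps>0$ there is $u\in\HH$ with $\|\nu_u-\MA(u)\|<\eps$.
\end{prop}

\begin{proof}
Start from $u_0=0$, and use Theorem \ref{AY} to define $u_{j+1}\in\HH$ by
\[
\MA(u_{j+1})=\nu_{u_j},\qquad\sup u_{j+1}=0 .
\]
Write $\sigma_j,h_j,\nu_j$ for the objects attached to $u_j$. We will show that $\nu_j-\MA(u_j)=\nu_j-\nu_{j-1}$ tends to zero in norm. All constants are independent of $j$.

\smallskip
\emph{Step 1: weak convergence.} By Lemma \ref{basic}(1),
\[
\int_M\bigl(\Psi(u_{j+1})-\Psi(u_j)\bigr)d\mu\le\int_M(u_{j+1}-u_j)\MA(u_{j+1}).
\]
With \eqref{IJ} this gives
\[
\FF(u_j)-\FF(u_{j+1})\ge\frac{I(u_j,u_{j+1})}{n+1}\ge0 .
\]
Since $\sup u_j=0$, we have $\int u_j\,d\mu\ge-C$ and $\EE(u_j)\le0$. So by Lemma \ref{basic}(2),
\[
\FF(0)\ge\FF(u_j)\ge-C-\EE(u_j)\ge-C .
\]
It follows that
\begin{equation}\label{enbound}
\EE(u_j)\ge-C,\qquad I(u_j,u_{j+1})\to0 .
\end{equation}
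For a smooth real function $f$, the form $i\partial f\wedge\bar\partial f$ is bounded by a multiple of $\theta$. Hence \eqref{parts} and the Cauchy--Schwarz inequality give
\[
\Bigl|\int_Mf\,\bigl(\MA(u_{j+1})-\MA(u_j)\bigr)\Bigr|\le C_f\,I(u_j,u_{j+1})^{1/2}.
\]
Thus $\nu_j-\nu_{j-1}\to0$ weakly. It remains to prove that $\{\nu_j\}$ is relatively compact in norm.

\smallskip
\emph{Step 2: convergence almost everywhere.} Put $\varphi_j=\Psi(u_j)-u_j$, so that $\nu_j=h_je^{\varphi_j}\Omega$. By Lemma \ref{basic}(2), $\varphi_j\ge-C$. Hence $\theta^n\le C\sigma_j^n$ and $\mu\le C\sigma_j^n$, and therefore $0<h_j\le C$. Multiply the equation $(1-\Box_{\sigma_j})h_j=\mu/\sigma_j^n$ by $h_j\sigma_j^n$ and integrate. This gives
\[
\int_M|\partial h_j|^2_{\sigma_j}\sigma_j^n\le\int_Mh_j\,d\mu\le C .
\]
Since $|\partial h_j|^2_\theta\le|\partial h_j|^2_{\sigma_j}\tr_\theta\sigma_j$, we deduce that
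\[
\Bigl(\int_M|\partial h_j|_\theta\,\theta^n\Bigr)^2
\le\int_M|\partial h_j|^2_{\sigma_j}\theta^n\cdot n\int_M\sigma_j\wedge\theta^{n-1}\le C .
\]
So $\{h_j\}$ is bounded in $W^{1,1}(M,\theta)$, and hence relatively compact in $L^1$. The sequences $u_j$ and $\Psi(u_j)$ are also relatively compact in $L^1$. Indeed, they are plurisubharmonic with respect to $\theta$ and $\theta+\chi$ respectively, and their suprema are bounded by Lemma \ref{basic}(2). Hence every subsequence of $h_je^{\varphi_j}$ has a further subsequence that converges almost everywhere.

\smallskip
\emph{Step 3: uniform integrability.} We have $\sigma_j=(\theta_{u_j}+\chi)+\ddb\varphi_j$. Apply \eqref{parts} with $f=\varphi_j$, and then use $\varphi_j\le C-u_j$, $u_j\le0$ and $\chi\le C\theta$:
\begin{align*}
\int_M\varphi_je^{\varphi_j}\Omega=\int_M\varphi_j\,\sigma_j^n
&\le\int_M\varphi_j\,(\theta_{u_j}+\chi)^n\\
&\le C+C\sum_{p=0}^n\int_M(-u_j)\,\theta_{u_j}^p\wedge\theta^{n-p}.
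\end{align*}
The last sum equals $-(n+1)V\EE(u_j)$, which is bounded by \eqref{enbound}. Hence the functions $e^{\varphi_j}$ are uniformly integrable, and so are the functions $h_je^{\varphi_j}$. By Vitali's theorem, the subsequences found in Step 2 converge in $L^1$.
\end{proof}

\subsection{Spaces of sections and almost balanced bases}

This subsection is needed only for Theorem \ref{bundle}. For $t>0$ put
\[
\overline\lambda(t)=\frac1t\int_0^t\lambda_{\lfloor s\rfloor}\,ds .
\]
This function is continuous and nondecreasing.

Let $E$ be a holomorphic vector bundle and $W\subset H^0(E)$ a nonzero subspace. Let $F\subset E$ be the subsheaf generated by $W$, and write $\rk W$ for its rank. Exterior multiplication defines a nonzero map
\[
T_W:\Lambda^{\rk W}W\to H^0(\det F).
\]
It is called \emph{semistable} if the closure of its $\SL(W)$-orbit does not contain $0$.

The next lemma uses the test functions of \cite{BLY,AGL} and the balancing functional of Wang \cite{Wa}. The additional point is a bound on the weight that these functions give to each eigenfunction. It leads to a sum of eigenvalues, as in Kr\"oger's argument \cite{Kr}.

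\begin{lemma}\label{sum}
If $T_W$ is semistable, then
\[
\overline\lambda\Bigl(\frac{\dim W}{\rk W}\Bigr)\le\frac{D(F)}{\rk W}.
\]
\end{lemma}

\begin{proof}
In this proof write $N=\dim W$ and $r=\rk W$. Outside a proper analytic set $Z$, the sheaf $F$ is a subbundle of $E$. Given a basis $\mathbf s=(s_1,\dots,s_N)$ of $W$, let $A$ be the $N\times r$ matrix of its components in a local frame of $F$. The orthogonal projection $P=A(A^*A)^{-1}A^*$ is well defined and smooth on $M\setminus Z$.

Fix a smooth Hermitian metric on $\det F$, with curvature form $\Theta\in2\pi c_1(F)$. Put $s_I=s_{i_1}\wedge\dots\wedge s_{i_r}$ for $i_1<\dots<i_r$. The current
\[
\Theta_{\mathbf s}=\Theta+\ddb\log\sum_I|s_I|^2
\]
is closed and positive. On $M\setminus Z$ it equals $\ddb\log\det(A^*A)$, the pull-back of the standard \K\ form of $\G(r,N)$. There one has $|\nabla P|_g^2=2\tr_\omega\Theta_{\mathbf s}$ (see \cite[\S2.4]{AGL}). Hence
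\begin{equation}\label{Penergy}
\int_{M\setminus Z}|\nabla P|_g^2\,d\mu\le D(F).
\end{equation}
As $P$ is bounded and $Z$ has real codimension at least two, $P\in W^{1,2}(M)$.

Consider $L(\mathbf s)=\int\log\sum_I|s_I|^2\,d\mu$. The integrand is $\Theta$-plurisubharmonic, so $L(\mathbf s)\ge\log\sup_M\sum_I|s_I|^2-C$ with $C$ independent of $\mathbf s$. By semistability, $L$ is bounded below on an $\SL(N,\C)$-orbit of bases. It is $\SU(N)$-invariant, and for $H$ Hermitian and traceless
\[
\frac d{dt}\Big|_{t=0}L(e^{tH}\mathbf s)=2\int_M\tr(HP)\,d\mu .
\]
A smooth function that is bounded below on a complete Riemannian manifold has points where its gradient is arbitrarily small. Apply this on the symmetric space of $\SL(N,\C)$. Since $\tr P=r$, for every $b>r/N$ we find a basis with
\[
\int_MP\,d\mu\le b\,I_N .
\]

For this basis put $c_j=|\int Pe_j\,d\mu|^2$, using the Hilbert--Schmidt norm. Parseval's identity and \eqref{Penergy} give
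\[
\sum_{j\ge0}c_j=r,\qquad\sum_{j\ge0}\lambda_jc_j\le D(F).
\]
The kernel $\tr(P(x)P(y))$ is symmetric and nonnegative. Therefore
\begin{align*}
c_j&=\iint\tr\bigl(P(x)P(y)\bigr)\,e_j(x)e_j(y)\,d\mu(x)\,d\mu(y)\\
&\le\iint\tr\bigl(P(x)P(y)\bigr)\,e_j(x)^2\,d\mu(x)\,d\mu(y)\le rb .
\end{align*}
So the weights $c_j/(rb)$ lie in $[0,1]$ and have sum $1/b$. Under these constraints, $\sum\lambda_jc_j$ is smallest when the lowest indices are filled first. Hence $r\,\overline\lambda(1/b)\le D(F)$. Now let $b\to r/N$.
\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $\eta$ by $\eta+\delta\alpha$ and letting $\delta\to0^+$ at the end, we may assume that $\eta$ and $\eta+2\pi c_1(M)$ are \K. Put
\[
\ell=4n,\qquad m=8\pi n\Bigl(\frac{12k}{\alpha^n}\Bigr)^{1/n},\qquad\theta=m\omega .
\]
Then $1-n/\ell=3/4$ and $(2\pi\ell)^n/V=1/(12k)$.

Fix a small $\eps>0$ and take $u$ as in Proposition \ref{bal}. The first inequality in Proposition \ref{conc} is an open condition on $x$, so finitely many functions $w$ suffice for all points of $M$. We thus get a Borel function $w:M\times M\to[0,1]$, smooth in the second variable, such that for every $x$
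\begin{equation}\label{w}
\bigl(G_uw(x,\cdot)\bigr)(x)\ge\frac34-\eps,\qquad
\int_Mw(x,y)\,d\nu_u(y)\le\frac1{12k}+2\eps .
\end{equation}

Let $p_t(x,y)$ be the kernel of $e^{t\Box_{\sigma_u}}$ with respect to $\sigma_u^n$, and put
\[
\Phi(x,y,t)=\sqrt{p_t(x,y)} .
\]
Let $\|\cdot\|_2$ be the $L^2$-norm on $M\times M\times(0,\infty)$ for the measure $d\mu(x)\,\sigma_u^n(y)\,e^{-t}dt$. Let $\Pi$ be the orthogonal projection of $L^2(\mu)$ onto the span of $e_0,\dots,e_{k-1}$, acting in the variable $x$. We estimate $\|\Phi-\Pi\Phi\|_2$ from both sides.

The first inequality in \eqref{w} gives $\|\sqrt w\,\Phi\|_2^2\ge\frac34-\eps$. Put $K(x)=\sum_{j<k}e_j(x)^2$, so that $\int K\,d\mu=k$. By the Cauchy--Schwarz and Bessel inequalities,
\[
|\Pi\Phi(x,y,t)|^2\le K(x)\int_Mp_t(x',y)\,d\mu(x').
\]
Since $\int_0^\infty\int_Mp_t(x',y)\,d\mu(x')\,e^{-t}dt=h_u(y)$, the second inequality in \eqref{w} gives
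\[
\|\sqrt w\,\Pi\Phi\|_2^2\le\int_MK(x)\int_Mw(x,y)\,d\nu_u(y)\,d\mu(x)\le\frac1{12}+2k\eps .
\]
As $0\le w\le1$, we conclude that
\begin{equation}\label{lower}
\|\Phi-\Pi\Phi\|_2\ge\|\sqrt w\,(\Phi-\Pi\Phi)\|_2\ge\sqrt{\tfrac34-\eps}-\sqrt{\tfrac1{12}+2k\eps}\,.
\end{equation}
The right-hand side tends to $1/\sqrt3$ as $\eps\to0$.

For the upper bound, note that $[\sigma_u]=m\alpha+\eta$, and set
\[
q=\frac n{2\lambda_k}\Bigl(m+\frac{\eta\cdot\alpha^{n-1}}{\alpha^n}\Bigr).
\]
This number does not depend on $\eps$. For a smooth function $f$, the integral $\int(f-\Pi f)^2d\mu$ is bounded both by $\int f^2d\mu$ and by $\lambda_k^{-1}\int|\nabla f|_g^2\,d\mu$. Lemma \ref{fisher} applies by \eqref{ric}, so for each $t>0$
\[
\iint(\Phi-\Pi\Phi)^2\,d\mu(x)\,\sigma_u^n(y)\le\min\Bigl\{1,\frac q{1-e^{-t}}\Bigr\}.
\]
Suppose that $q\le1/10$. The substitution $s=1-e^{-t}$ then gives
\[
\|\Phi-\Pi\Phi\|_2^2\le\int_0^1\min\Bigl\{1,\frac1{10s}\Bigr\}ds=\frac{1+\log10}{10}<0.331<\frac13 .
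\]
This contradicts \eqref{lower} for small $\eps$. Hence $q>1/10$, which proves \eqref{mainest}.

Finally, $n^n/n!\le e^{n-1}\le12^{n-1}$, so $n(12/n!)^{1/n}\le12$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
Take for $\eta$, in the four cases respectively, a large multiple of $\alpha$, the zero class, $-2\pi c_1(M)$, and $\kappa\alpha$. In the third case use $\overline S=4\pi n\,c_1(M)\cdot\alpha^{n-1}/\alpha^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundle}]
Since $\lambda_0=0$, inequality \eqref{mean} is equivalent to
\begin{equation}\label{slope}
\overline\lambda(N/r)\le D(E)/r .
\end{equation}
In case (a) take $W=H^0(E)$. As $T_E\ne0$, the sheaf $F$ has rank $r$, and $\det F$ is a subsheaf of $\det E$. So $T_W$ is semistable and $D(F)\le D(E)$. Lemma \ref{sum} gives \eqref{slope}.

In case (b) choose a nonzero subspace $W\subset H^0(E)$ that maximizes $\dim W/\rk W$. Write $N'=\dim W$ and $r'=\rk W$. Then $N'/r'\ge N/r$.

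We check by the usual weight computation that $T_W$ is semistable. If it were not, the Hilbert--Mumford criterion would give a basis $s_1,\dots,s_{N'}$ and integers $m_1\le\dots\le m_{N'}$ with zero sum, such that $\sum_{i\in I}m_i>0$ whenever $s_I\neq0$. Let $r_i$ be the rank of the span of $s_1,\dots,s_i$, with $r_0=0$. By the choice of $W$ we have $r_i\ge ir'/N'$. The set $I=\{i:r_i>r_{i-1}\}$ has $r'$ elements and $s_I\ne0$. However, summation by parts gives
\begin{align*}
\sum_{i\in I}m_i&=m_{N'}r'-\sum_{i<N'}(m_{i+1}-m_i)\,r_i\\
&\le\frac{r'}{N'}\Bigl(m_{N'}N'-\sum_{i<N'}(m_{i+1}-m_i)\,i\Bigr)=\frac{r'}{N'}\sum_im_i=0,
\end{align*}
a contradiction. Lemma \ref{sum} and the slope semistability of $E$ now yield
\[
\overline\lambda(N/r)\le\overline\lambda(N'/r')\le D(F)/r'\le D(E)/r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{grass}]
Let $E$ be the dual of the universal subbundle. Then $h^0(E)=N$, and $T_E$ is stable by \cite[proof of Theorem 1.3]{AGL}. Since $c_1(M)=Nc_1(E)$ and $n=r(N-r)$, we have $D(E)=2r(N-r)/N$. So the right-hand side of \eqref{mean} equals $2$. The left-hand side is at least the mean of $\lambda_1,\dots,\lambda_{p-1}$. For the symmetric metric, $\lambda_1=2$ has multiplicity $N^2-1\ge p-1$, so equality holds.
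\end{proof}

\section{Final remarks}

The second term in \eqref{mainest} cannot be omitted. On a Riemann surface of genus $\gamma\ge1$, Theorem \ref{main} reads
\[
\lambda_k\vol(M,g)\le480\pi k+20\pi(\gamma-1),
\]
and there are hyperbolic surfaces of arbitrarily large genus with $\lambda_1$ close to $1/4$ \cite{HM}. Likewise, Theorem \ref{bundle} needs some stability assumption. For $E=\OO\oplus\OO(1)$ on $\PP^1$, inequality \eqref{mean} would give $\lambda_1\vol(M,g)\le6\pi$, whereas the round metric has the value $8\pi$.

\medskip

Every line bundle satisfies hypothesis (b) of Theorem \ref{bundle}. On a Riemann surface of genus $\gamma$, the existence theorem of Brill--Noether theory \cite[Chapter V]{ACGH} provides a line bundle of degree $k+\lceil k\gamma/(k+1)\rceil$ with at least $k+1$ independent sections. Hence \eqref{slope} gives
\[
(\lambda_1+\dots+\lambda_k)\vol(M,g)\le4\pi(k+1)\Bigl(k+\Bigl\lceil\frac{k\gamma}{k+1}\Bigr\rceil\Bigr).
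\]
For $k=1$ this is the Yang--Yau bound $8\pi\lfloor(\gamma+3)/2\rfloor$.

In higher dimension, let $L$ be the pull-back of $\OO(1)$ under a holomorphic map to a projective space whose image has dimension $d\ge1$. For $q=\lfloor(2\,d!\,k)^{1/d}\rfloor$ one has $h^0(L^q)\ge\binom{q+d}d\ge2k$. Therefore
\[
\lambda_k\le2\,\overline\lambda(2k)\le2\,(2\,d!)^{1/d}D(L)\,k^{1/d}.
\]
This improves \cite[Theorem 2]{Yu}, where the coefficient of $D(L)k^{1/d}$ is $36\bigl((3\,d!/2)^{1/d}+1\bigr)$.

\medskip

We leave two questions open. The first is to find the best constant in Corollary \ref{cormain}(2). Ours is far from optimal: on the sphere the sharp value is $8\pi$ \cite{KNPP}. The second is whether Theorem \ref{main} remains true when $\eta$ is only pseudoeffective, with $\eta+2\pi c_1(M)$ still nef. This would extend Corollary \ref{cormain}(3) to all manifolds with pseudoeffective canonical bundle. Our method would then require Theorem \ref{rp} and Lemma \ref{convex} for singular solutions of \eqref{ke} in a big class.

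\end{document}
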